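\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euM}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Galois Structure in Degree $2^n$]{The Galois Structure of Ambiguous Ideals in Cyclic $2$-Extensions beyond Degree $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elder showed that ramification determines the $\Z_2[G]$-structure of the ideals in cyclic $2$-adic extensions of degree $8$, and that only $23$ indecomposable modules occur. We give the structure in every degree $2^n$ in two ranges of ramification, one of which is shown to be maximal. In general, both of Elder's conclusions fail in degree $16$. It follows that a finite group realizes only finitely many indecomposable $2$-adic lattices in ambiguous ideals exactly when its Sylow $2$-subgroups are cyclic of order at most $8$.
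\end{abstract}
\maketitle

\section{Introduction}

In a Galois extension of number fields with group $G$, a fractional ideal stable under $G$ is called {\em ambiguous}. Its $2$-adic completion is a $\Z_2[G]$-lattice, and so is a direct sum of indecomposable modules in an essentially unique way. We study two questions about this decomposition.

\noindent{\bf Dependence on Ramification}.
Do the ramification numbers determine it? They do for cyclic groups of order $p$ and $p^2$ \cite{RVM,E95}, and for $C_8$ \cite{E06}. They do not for $C_2\times C_2$ \cite{BE02}. See \cite{BE05} for the general question of which invariants are needed.

\noindent{\bf Chinburg's Question}.
Let $\mathcal S_G$ be the set of classes of indecomposable $\Z_2[G]$-lattices that occur as the extension and the ideal vary. Chinburg asked whether this set can be infinite. Elder proved that $\mathcal S_{C_2\times C_2}$ is infinite \cite{E98}, whereas $|\mathcal S_{C_8}|=23$ \cite{E06}.

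\noindent{\bf Topic}.
The main theorem of \cite{E06} assumes that the inertia group has order at most $8$. We determine how far this hypothesis can be removed.

\subsection{Local Question, Answer}
Let $K_0/\Q_2$ be finite, with ramification index $e_0$, residue degree $f$ and maximal unramified subfield $T$. Let $K_n/K_0$ be cyclic of degree $2^n$, with group $G$, and let $\euP_n$ be the maximal ideal of $K_n$. Suppose that the inertia group $G_1$ has order $2^s>1$ and lower break numbers $b_1<\dots<b_s$.

Say that a family of such extensions is {\em governed by ramification} if there are $\Z_2[C_{2^s}]$-lattices $\euM_s(i,b_1,\dots,b_s)$, which may also depend on $e_0$, such that
\begin{equation}\label{main}
\euP_n^i\cong\euO_k[G]\otimes_{\Z_2[G_1]}\euM_s(i,b_1,\dots,b_s)^{[T:k]}
\quad\text{as $\euO_k[G]$-modules}
\end{equation}
for every member of the family, every $i\in\Z$ and every field $k$ with $\Q_2\subseteq k\subseteq T$. Elder's theorem \cite[Thm 1.1]{E06} establishes this, with explicit modules, for $s\le3$.

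\begin{thm}\label{A}\leavevmode
\begin{enumerate}
\item For every $s$, the isomorphism \eqref{main} holds, with the modules of \S\ref{mods}, in each of the following cases:
\[
\text{\rm I.}\quad s\ge2,\ \ b_1+b_2\ge4e_0;\qquad\qquad
\text{\rm II.}\quad \textstyle\sum_{l=1}^s2^{s-l}b_l\le2^se_0 .
\]
\item The family of all extensions with given $e_0$ and $s$ is governed by ramification if and only if $s\le3$ or $e_0=1$.
\item Fix values of $e_0,b_1,b_2$ that occur together. The family of all extensions with these values, $s\ge2$ being arbitrary, is governed by ramification if and only if $b_1+b_2\ge4e_0$.
\end{enumerate}
\end{thm}

In (2), the sufficiency of $s\le3$ is Elder's theorem. The failure for $s\ge4$ occurs over all but finitely many of the fields $K_0$ ramified over $\Q_2$.

\begin{thm}\label{B}
Let $n\ge4$ and $e_0\ge2$, and assume that $f\ge4$ or $e_0\ge512$. Then $K_0$ has two fully ramified cyclic extensions of degree $2^n$, with the same ramification numbers, whose maximal ideals are not isomorphic as $\Z_2[C_{2^n}]$-modules under any identification of the Galois groups.

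If $e_0\ge512$, they can be chosen so that no fractional ideal of the first is isomorphic to one of the second, and so that every fractional ideal of the second has an indecomposable summand of $\Z_2$-rank at least $\lfloor e_0/256\rfloor$.
\end{thm}

\begin{cor}\label{C}
Let $G$ be any finite group. Then $\mathcal S_G$ is finite if and only if the Sylow $2$-subgroups of $G$ are cyclic of order at most $8$.
\end{cor}

\subsubsection{The modules $\euM_s(i,b_1,\dots,b_s)$}\label{mods}
Let $\sigma$ generate $C_{2^s}$ and act on $\mathcal R_j=\Z_2[\zeta_{2^j}]$ as $\zeta_{2^j}$. Write $\bar\xi\in\F_2$ for the residue of $\xi\in\mathcal R_j$.

{\em Case} I. Write each $0\le\nu<2^s$ as $\nu=\sum_{a=1}^g2^{s-l_a}$ with $1\le l_1<\dots<l_g\le s$, and put $l_0=0$. Define
\begin{gather*}
D(\nu)=\sum_{a=1}^g\bigl(2^se_0-2^{s-l_a}b_{l_a}\bigr),\\
\mathcal A_\nu=\Bigl\{(\xi_j)\in\bigoplus_{j=0}^s\mathcal R_j:\ \sum_{j=l_a}^{l_{a+1}}\bar\xi_j=0\ \text{ for }0\le a<g\Bigr\}.
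\end{gather*}
Put $D(2^s)=2^se_0$ and $\mathcal A_{2^s}=\bigoplus_{j=0}^s\mathcal R_j$. Then
\begin{equation}\label{MI}
\euM_s=\bigoplus_{\nu=1}^{2^s}\mathcal A_\nu^{\ \lceil(i-D(\nu-1))/2^s\rceil-\lceil(i-D(\nu))/2^s\rceil}.
\end{equation}

{\em Case} II. For $\nu=\sum_{l\in S}2^{l-1}$ with $S\subseteq\{1,\dots,s\}$, put $B(\nu)=\sum_{l\in S}2^{s-l}b_l$. Put $B(2^s)=2^se_0$. Let $\mathcal B_\nu$ be the ideal $(2,(\sigma-1)^{2^s-\nu})$ of $\Z_2[C_{2^s}]$. Then
\begin{equation}\label{MII}
\euM_s=\bigoplus_{\nu=1}^{2^s}\mathcal B_\nu^{\ \lceil(i+B(\nu))/2^s\rceil-\lceil(i+B(\nu-1))/2^s\rceil}.
\end{equation}

\subsection{Discussion}\mbox{}

\noindent{\bf Cyclic Extensions of Large Degree}.
The closest earlier result in arbitrary degree is \cite{E02}, which followed \cite{EM}. It holds for every prime, and for $p=2$ it gives the structure of the ring of integers when $b_1>e_0$. Case I treats all ideals, and contains both $b_1\ge e_0$ and the unstable line $b_2=4e_0-b_1$. By Theorem \ref{A}(3), no weaker condition on $e_0,b_1,b_2$ works in every degree. In particular, Case $A$ of \cite{E06} does not persist as a whole. Case II extends Case $H$ of \cite{E06}; we do not claim that it is maximal.

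\noindent{\bf Coefficients}.
For $s\le3$, the $\euO_T[G]$-structure of an ideal comes from a $\Z_2[G]$-lattice by extension of scalars. This too fails for $s\ge4$ (Remark \ref{desc}).

\noindent{\bf Realizable Modules}.
The values of $|\mathcal S_{C_{2^n}}|$ for $n\le3$ are recorded in \cite{E06}. Corollary \ref{C} completes the sequence:
\[1,\ 3,\ 7,\ 23,\ \infty,\ \infty,\ \dots\]

\subsection{Organization of Paper}
Facts about ramification and characters are collected in \S2. Theorem \ref{A}(1) is proved in \S3. In \S4 we construct an invariant of $C_{16}$-lattices and deduce Theorem \ref{B}, Theorem \ref{A}(2) and Corollary \ref{C}. Theorem \ref{A}(3) is completed in \S5.

\section{Preliminary Results}
Write $e=e_0$, $W=\euO_T$ and $\F=W/2W$. Let $\sigma$ generate $G$. The subfield of degree $2^j$ over $K_0$ is $K_j$, with integers $\euO_j$, maximal ideal $\euP_j$ and normalized valuation $v_j$. Fix a prime element $\pi$ of $K_0$.

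\subsection{Partially Ramified Extensions}\label{partial}
It suffices to prove \eqref{main} for fully ramified extensions, with $k=T$. To see this, let $W'$ be the ring of integers of the maximal unramified subfield of $K_n$. The factors of $W'\otimes_WW'\cong\prod_{G/G_1}W'$ are permuted by $G$, so
\[W'\otimes_W\euP_n^i\cong W'[G]\otimes_{W'[G_1]}\euP_n^i .\]
Given the fully ramified case, the right side is $W'[G]\otimes_{\Z_2[G_1]}\euM_s$. Restrict scalars to $W[G]$ and cancel the multiplicity $[G:G_1]$ by the Krull--Schmidt theorem. Then restrict scalars to $\euO_k[G]$.

From now on $K_n/K_0$ is fully ramified, so $s=n$.

\subsection{Ramification Numbers}
The following facts are in \cite[Ch.\ IV, V]{Se}. The breaks of $K_j/K_0$ are $b_1,\dots,b_j$. Put $d_j=2^je-b_j$. Either all $d_j$ vanish, or all $b_j$ and $d_j$ are odd and positive. For $z\in K_j$ and $1\le l\le j$,
\begin{equation}\label{shift}
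v_j\bigl((\sigma^{2^{l-1}}-1)z\bigr)\ge v_j(z)+b_l,\quad\text{with equality if $v_j(z)$ is odd.}
\end{equation}
Let $\Tr_j$ be the trace from $K_j$ to $K_{j-1}$, and put $t_j=\frac12\Tr_j$. Then
\begin{equation}\label{ideals}
\euP_j^a\cap K_{j-1}=\euP_{j-1}^{\lceil a/2\rceil},\quad
\Tr_j\euP_j^a=\euP_{j-1}^{\lceil(a+b_j)/2\rceil},\quad
t_j\euP_j^a=\euP_{j-1}^{\lceil(a-d_j)/2\rceil}.
\end{equation}
Hence we may choose $y_j\in K_j$ with $\Tr_jy_j=1$ and $v_j(y_j)=-b_j$. Put $Y_j=2y_j$, so that $t_jY_j=1$ and $v_j(Y_j)=d_j$. When the breaks are odd, the two summands of $K_j=K_{j-1}\oplus K_{j-1}Y_j$ carry the even and the odd valuations respectively.

The upper breaks are the integers $u_1=b_1$, $u_{j+1}=u_j+(b_{j+1}-b_j)/2^j$.

\begin{thm}[{\cite[Prop 4.3]{Fo}, \cite{Wy}}]\label{font}
If $u_j\ge e$, then $u_{j+1}=u_j+e$, that is, $d_{j+1}=d_j$. If $u_j<e$, then $2u_j\le u_{j+1}\le2e$, and $u_{j+1}$ is odd if both inequalities are strict.
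\end{thm}

\subsection{Characters}\label{chars}
Put $U^m=1+\euP_0^m$, and let $\zeta$ generate the $2$-power roots of unity in $K_0$. By local class field theory, a continuous homomorphism $\chi:K_0^\times\to\Z_2$ with $\chi(U^1)=\Z_2$ defines a fully ramified $\Z_2$-extension. Its break $u_j$ is the largest $m$ with $\chi(U^m)\not\subseteq2^j\Z_2$. A homomorphism $K_0^\times\to\Z/4$ that kills $\zeta$ lifts to $\Z_2$, because the pro-$2$ completion of $K_0^\times/\langle\zeta\rangle$ is a free $\Z_2$-module. Put $\varphi(u)=\min(2u,u+e)$.

\begin{lem}\label{exist}\leavevmode
\begin{enumerate}
\item Let $0<u<2e$ be odd. There are at least $2^{f-1}-1$ characters $\chi_u:K_0^\times\to\Z_2$ with upper breaks $u,\varphi(u),\varphi^2(u),\dots$, whose restrictions to $U^u$ are distinct modulo $2$.
\item For all but at most two odd $u$ with $0<u<e$, some character $K_0^\times\to\Z_2$ has $u_1=u$ and $u_2=2u$.
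\end{enumerate}
\end{lem}

\begin{proof}
The $\Z_2$-module $U^1$ has the standard system of $ef+1$ generators: $f$ of each odd level $u<2e$, giving a basis of $U^u/U^{u+1}$, and one of level $2e$ \cite[I \S6]{FV}. The group $U^m$ is generated by the powers $\epsilon^{2^j}$, where $\epsilon$ is a generator of level $u$ and $\varphi^j(u)\ge m$. Since $U^1/\langle\zeta\rangle$ is free of rank $ef$, the generators satisfy a single defining relation there. We extend characters of $U^1$ to $K_0^\times$ by killing $\pi$ and the roots of unity of odd order.

Suppose a character is odd on some generator of level $u$ and zero on all generators of higher level. Then $u_1=u$ and $u_{j+1}\le\varphi^j(u)$. Equality holds by Theorem \ref{font}.

The characters supported on the generators of level $u$ form a direct summand of $\Z_2^f$ of rank at least $f-1$. This gives (1).

For (2), select one generator of each odd level $u$, and let $a_u$ be its coefficient in the relation. With at most two exceptions, $a_u$ lies in the ideal $(4,a_1,a_3,\dots,a_{u-2})$. In that case there is a character $U^1/\langle\zeta\rangle\to\Z/4$ with value $1$ on the selected generator and $0$ on all generators of higher level. Lift it to $\Z_2$.
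\end{proof}

\section{Galois Structure in Arbitrary Degree}
Let $M=\euP_n^i$. By the normal basis theorem, $\Q_2M\cong T[G]^e$.

\subsection{Case I}
We show that $M$ is determined by a configuration of subspaces, and then compute the configuration. The first step is the standard reduction for lattices over B\"ackstr\"om orders \cite{RR}. The second uses a basis selected by valuation, as in \cite{E06}.

Let $\pr_j=t_{j+1}\cdots t_n$ be the projection onto $K_j$. The primitive idempotents of $T[G]$ act as $\varepsilon_0=\pr_0$ and $\varepsilon_j=\pr_j-\pr_{j-1}$. Each $\varepsilon_jM$ is free of rank $e$ over the discrete valuation ring $W\otimes\mathcal R_j$. Put
\[\widetilde M=\sum_j\pr_jM=\bigoplus_j\varepsilon_jM,\qquad Q=\widetilde M/M.\]
If all $d_j$ vanish, then $Q=0$ by \eqref{ideals}, in agreement with \eqref{MI}. So assume that the breaks are odd. By Theorem \ref{font}, either $b_1\ge e$ or $b_2=4e-b_1$. In both cases
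\begin{equation}\label{dineq}
d_1\ge d_2=\dots=d_n,\qquad d_2\le b_1,\qquad d_1+d_2\le2e .
\end{equation}

\noindent{\em Step 1: A basis.}
For $\nu=\sum_a2^{n-l_a}<2^n$ put $Y(\nu)=\prod_aY_{l_a}$, so that $v_n(Y(\nu))=D(\nu)$. Since the $d_l$ are odd, these valuations represent all residues modulo $2^n$. By \eqref{dineq},
\[0=D(0)<D(1)<\dots<D(2^n)=2^ne .\]
Let $m$ run through the $e$ integers with $0<i-2^nm\le2^ne$. Define $\nu_m$ by
\[D(\nu_m-1)<i-2^nm\le D(\nu_m).\]
Let $M(m)$ be the $W$-span of the elements $\pi^mY(\nu)$ with $\nu_m\le\nu<2^n$, and $2\pi^mY(\nu)$ with $\nu<\nu_m$. As $m$ varies, their valuations are exactly $i,\dots,i+2^ne-1$. So $M=\bigoplus_mM(m)$ as a $W$-module.

We have $\pr_jY(\nu)=Y(\nu|j)$, where $\nu|j$ denotes $\nu$ rounded down to a multiple of $2^{n-j}$. Therefore $2Q=0$, and $Q=\bigoplus_mQ(m)$ with $Q(m)=\sum_j\pr_jM(m)/M(m)$.

Moreover $G$ acts trivially on $Q$. Indeed, for $j\ge1$ the map $\pr_j$ lowers $v_n$ by at most $\sum_{l>j}2^{n-l}d_l<2^{n-j}b_1$, while $\sigma-1$ raises $v_n$ on $K_j$ by at least $2^{n-j}b_1$. On $K_0$, $\sigma-1$ is zero.

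\noindent{\em Step 2: The subspaces.}
Let $Q_j(m)$ be the image of $\varepsilon_jM(m)$ in $Q(m)$. If $\nu_m=2^n$, then $Q(m)=0$. Otherwise write $\nu_m=\sum_{a=1}^g2^{n-l_a}$, and let $z_a$ be the class of $\pi^mY_{l_1}\cdots Y_{l_a}$. Then $z_0,\dots,z_{g-1}$ are linearly independent over $\F$, and $z_g=0$. Clearly $Q_0(m)=\F z_0$.

For $j\ge1$, the space $Q_j(m)$ is spanned by the classes of $\pi^m\bigl(Y(\nu|j)-Y(\nu|(j-1))\bigr)$ with $\nu\ge\nu_m$. Such a class is nonzero only if
\[\nu|j=\nu|(j-1)+2^{n-j}\quad\text{and}\quad\nu|(j-1)<\nu_m .\]
The inequality forces $\nu|(j-1)=\nu_m|(j-1)$ and $j\le l_g$. Hence
\[
Q_j(m)=\begin{cases}
\F z_a&\text{if } l_a<j<l_{a+1},\\
\F(z_a+z_{a+1})&\text{if } j=l_{a+1},\\
0&\text{if } j>l_g .
\end{cases}
\]

\noindent{\em Step 3: The decomposition.}
The surjection $\varepsilon_jM\to\bigoplus_mQ_j(m)$ factors through reduction modulo the maximal ideal of $W\otimes\mathcal R_j$. By Nakayama's Lemma, $\varepsilon_jM$ has a basis, indexed by $m$, which maps to the generators of the $Q_j(m)$ just listed (to $0$ when $Q_j(m)=0$). In these bases, the vanishing of the coefficient of $z_a$ is the equation $\sum_{j=l_a}^{l_{a+1}}\bar\xi_j=0$. Thus
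\[M=\ker(\widetilde M\to Q)\cong\bigoplus_mW\otimes\mathcal A_{\nu_m}.\]
Counting the $m$ with $\nu_m=\nu$ gives \eqref{MI}.

\subsection{Case II}
For $0\le j\le2^n$ let $I_j=(2,(\sigma-1)^j)\subseteq W[G]$. Note that $I_{2^n}=2W[G]\cong I_0$.

\noindent{\em Step 1: $M$ is a summand of a direct sum of ideals $I_j$.}
This is the usual splitting of a Heller lattice; compare \cite{CJ}. By \eqref{ideals} and the hypothesis, some $\theta\in\euO_n$ has trace $2$ down to $K_0$. Let $P=W[G]\otimes_WM$, with $G$ acting on the left factor. Define $W[G]$-linear maps $\alpha:P\to M$ and $\beta:M\to P$ by
\[\alpha(\tau\otimes z)=\tau z,\qquad\beta(z)=\sum_{\tau\in G}\tau\otimes\theta\,\tau^{-1}z .\]
Then $\alpha\beta=2$. So $\frac12\alpha$ is a split surjection from $P'=\alpha^{-1}(2M)$ onto $M$. Now $2P\subseteq P'\subseteq P$, and $\F[G]$ is a truncated polynomial ring in $\sigma-1$. Apply the elementary divisor theorem to $P'/2P\subseteq P/2P$ and lift the basis to $P$. This writes $P'$ as a direct sum of ideals $I_j$.

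\noindent{\em Step 2: $M$ is itself such a sum.}
Let $H$ be the subgroup of order $2$, and put $N=2^{n-1}$. Identify $W[G]^H=(1+\sigma^N)W[G]$ with $W[G/H]$, and let $I'_j$ be the corresponding ideals of that ring. Since $1+\sigma^N\equiv(\sigma-1)^N\bmod2$,
\begin{equation}\label{rec}
I_j^H=I'_{\max(0,j-N)},\qquad(1+\sigma^N)I_j=I'_{\min(j,N)} .
\end{equation}
Suppose an idempotent $\varepsilon\ne0,1$ of $T[G]$ preserves $I_j$. Then $2\varepsilon\in W[G]$. The coefficient of the identity in $\varepsilon$ is $2^{-n}\dim_T\varepsilon T[G]$, so this dimension is $N$. The simple components of $T[G]$ have dimensions $1,1,2,\dots,N$, so $\varepsilon=(1\pm\sigma^N)/2$. Then $(1+\sigma^N)I_j=2I_j^H$, and \eqref{rec} gives $j=N$.

So all $I_j$ are indecomposable, except that $I_N\cong W[G/H]\oplus(W\otimes\mathcal R_n)$. These two summands are indecomposable, and they occur equally often in $M$ because $\Q_2M$ is free. By Krull--Schmidt, $M$ is a direct sum of $e$ ideals $I_j$ with $0\le j<2^n$.

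\noindent{\em Step 3: Multiplicities.}
For $\nu=\sum_{l\in S}2^{l-1}<2^n$, define an additive functor $\Phi_\nu$ on lattices as follows. For $l=n,\dots,1$ in turn, apply $1+\sigma^{2^{l-1}}$ if $l\in S$, and take the part fixed by $\sigma^{2^{l-1}}$ if $l\notin S$. Induction on $n$ using \eqref{rec} shows that $\Phi_\nu I_j$ is $2W$ if $j+\nu\ge2^n$, and is $W$ otherwise. So the length of $\Phi_0M/\Phi_\nu M$ is the number of summands $I_j$ with $j\ge2^n-\nu$. On the other hand, \eqref{ideals} gives
\[\Phi_\nu M=\euP_0^{\lceil(i+B(\nu))/2^n\rceil}.\]
Taking differences yields \eqref{MII}. With \S\ref{partial}, this proves Theorem \ref{A}(1).

\section{Cyclic Extensions of Degree Sixteen and Higher}
\subsection{Outline}\label{inv}
We attach a linear relation to every lattice, in the manner of Gelfand and Ponomarev \cite{GP}. For suitable extensions, this relation turns out to be multiplication by a prescribed unit of $K_0$.

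Let $n\ge4$ and let $M$ be any $\Z_2[G]$-lattice. Let $V_j$ be the part of $\Q_2M$ fixed by $\sigma^{2^j}$. Put $t_j=\frac12(1+\sigma^{2^{j-1}}):V_j\to V_{j-1}$, and
\[A=t_4(M\cap V_4),\qquad A'=M\cap V_3 .\]
Define $R(M)\subseteq V_0\times V_0$ to be the set of pairs $(c,(1+\sigma)z)$, with $c\in V_0$ and $z\in V_1$, for which some $\alpha\in A$ satisfies
\begin{equation}\label{rel}
(\sigma-1)\alpha-c\in A',\qquad t_3\alpha-z\in t_3A' .
\end{equation}
Let $R_1(M)$ be the projection of $R(M)$ to the first coordinate, and let $R_0(M)=\{c':(0,c')\in R(M)\}$. All three constructions respect isomorphisms and direct sums.

\subsection{The Extensions}\label{constr}
Let $b$ be odd with $0<2b\le e$. Let $\chi:K_0^\times\to\Z_2$ have $u_1=b$ and $u_2=2b$. Its first two layers $K_1\subset K_2^\circ$ have lower breaks $b$ and $3b$. Write $y=y_1$. Then $\sigma y=1-y$, and $\beta=y^2-y$ lies in $K_0$ with $v_0(\beta)=-b$.

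Given a unit $\lambda\in\euO_0^\times$, suppose that $w\in K_0^\times$ satisfies
\begin{equation}\label{w}
w\equiv1+\frac1{\lambda^4\beta}\bmod\euP_0^{2b},\qquad(w,\zeta)=1,
\end{equation}
where $(\ ,\ )$ is the quadratic Hilbert symbol. Twist $\chi\bmod4$ by the character of $K_0(\sqrt w)$. The result kills $\zeta$, so by \S\ref{chars} it lifts to $\Z_2$. This gives a fully ramified tower $K_1\subset K_2\subset K_3\subset\cdots$, which we call a {\em $\lambda$-tower}. Write $v$ for $v_3$, extended to an algebraic closure. Note that $v(2)=8e\ge16b$ and $v(y)=-4b$.

\begin{lem}\label{q}
In a $\lambda$-tower, $d_j=3b$ for all $j\ge2$. For any generator $\sigma$,
\[(\sigma-1)Y_3\equiv(\lambda y)^{-1}\bmod\euP_3^{5b}.\]
\end{lem}

\begin{proof}
We begin in $K_2$. Put $\kappa=1/(\lambda^2\beta)$ and $\omega=1+\kappa y$, so that $v_0(\kappa)=b$. From
\[\omega^2=1+\kappa^2\beta+\kappa(2+\kappa)y\]
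and \eqref{w} we get $v_1(w/\omega^2-1)=3b$. Let $y_2^\circ$ be the element $y_2$ for $K_2^\circ$, and put $\eta^\circ=1-2y_2^\circ$. It has trace zero to $K_1$, and $v_1((\eta^\circ)^2-1)=4e-3b\ge5b$. Therefore
\[K_2=K_1(\eta_2),\qquad\eta_2=\eta^\circ\sqrt w/\omega,\qquad v_2(1-\eta_2)=v_1(1-\eta_2^2)=3b .\]
As $(\sigma^2-1)(1-\eta_2)=2\eta_2$, \eqref{shift} gives $b_2=4e-3b$. So $u_2=2e-b\ge e$, and $d_j=3b$ for all $j\ge2$.

Next, $v(\eta^\circ-1)=8e-6b\ge10b$, and $\sigma\omega=\omega+\kappa(1-2y)$. Also $v(\kappa)=8b$ and $v(\omega-1)=4b$. Any extension of $\sigma$ sends $\sqrt w$ to $\pm\sqrt w$. Hence
\begin{equation}\label{eta2}
\sigma\eta_2/\eta_2\equiv1+\kappa\bmod\euP_3^{10b}.
\end{equation}

We now pass to $K_3$. Put $\eta_3=1-Y_3$, so that $\sigma^4\eta_3=-\eta_3$. Write
\[\sigma\eta_3=(1-q)\eta_3,\qquad\sigma^2\eta_3=\rho\,\eta_3,\qquad q,\rho\in K_2 .\]
Then $\rho\cdot\sigma^2\rho=-1$, and $v(\rho-1)=3b+b_2=4e$ by \eqref{shift}. Consider $\mu=\eta_3^2/\eta_2\in K_2$. It satisfies $v(\mu-1)\ge6b$ and
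\[\sigma^2\mu/\mu=-\rho^2=\rho/\sigma^2\rho .\]
Applying \eqref{shift} to $\rho-1\in K_2$, we get $v((\sigma^2-1)\mu)\ge4e+2b_2$.

Write $\mu-1=\mu'+\mu''$ with $\mu'\in K_1$ and $\mu''\in K_1Y_2$. Then $v(\mu')\ge6b$. The equality case of \eqref{shift} gives $v(\mu'')\ge4e\ge8b$. Since $\sigma-1$ raises $v$ by at least $4b$ on $K_1$ and by at least $2b$ on $K_2$, we obtain $\sigma\mu\equiv\mu\bmod\euP_3^{10b}$. By \eqref{eta2} this says $(1-q)^2\equiv1+\kappa$. Since $(\lambda y)^{-2}=\kappa(1-y^{-1})$, it follows that
\[q^2\equiv\kappa\equiv(\lambda y)^{-2}\bmod\euP_3^{10b}.\]
As $2\in\euP_3^{10b}$, we conclude that $q\equiv(\lambda y)^{-1}\bmod\euP_3^{5b}$. Finally $(\sigma-1)Y_3=q-qY_3$, and $v(qY_3)=7b$.
\end{proof}

\subsection{The Invariant of an Ideal}
\begin{lem}\label{comp}
Let $M=\euP_n^i$ in a $\lambda$-tower, with $n\ge4$. Put $i'=\lceil i/2^{n-4}\rceil$, $m=\lceil(i'-b)/16\rceil$ and $m'=\lceil i'/16\rceil$. For any generator $\sigma$,
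\[R(M)=\{(c,c'):\ c\in\euP_0^m,\ \ c'\equiv\lambda c\bmod\euP_0^{m'}\}.\]
Thus $R(M)$ induces multiplication by $\lambda$ on $R_1(M)/R_0(M)\cong\euO_0/\euP_0^{m'-m}$.
\end{lem}

\begin{proof}
By \eqref{ideals}, $A=\euP_3^a$ and $A'=\euP_3^{a'}$, where $a=\lceil(i'-3b)/2\rceil$ and $a'=\lceil i'/2\rceil$. Since $a'-a=(3b\pm1)/2$,
\begin{equation}\label{window}
a+b\le a'\le a+2b .
\end{equation}
Also $t_3A$ and $t_3A'$ consist of the elements of $K_2$ with $v\ge a-3b$ and $v\ge a'-3b$ respectively.

Write $\alpha\in A$ as $\alpha'+\alpha''Y_3$ with $\alpha',\alpha''\in K_2$. Then $v(\alpha')\ge a$, $v(\alpha'')\ge a-3b$ and $t_3\alpha=\alpha'+\alpha''$. In
\[(\sigma-1)\alpha=(\sigma-1)\alpha'+(\sigma\alpha''-\alpha'')\,\sigma Y_3+\alpha''(\sigma-1)Y_3,\]
the first two terms have valuation at least $a+2b$. By Lemma \ref{q} and \eqref{window},
\[(\sigma-1)\alpha\equiv\frac{\alpha''}{\lambda y}\equiv\frac{t_3\alpha}{\lambda y}\bmod A'.\]
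So \eqref{rel} implies
\begin{equation}\label{rel2}
v(z)\ge a-3b,\qquad v(z-\lambda cy)\ge a'-4b .
\end{equation}
Conversely, if $c\in K_0$ and $z\in K_1$ satisfy \eqref{rel2}, then \eqref{rel} holds with $\alpha=zY_3$.

By \eqref{window}, $a'-4b\ge a-3b$. So, given the second condition of \eqref{rel2}, the first is equivalent to $v(c)\ge a+b$, that is, to $c\in\euP_0^m$. The second says that $z\in\lambda cy+\euP_1^{\lceil a'/4\rceil-b}$. By \eqref{ideals}, $\Tr_1$ maps this coset onto $\lambda c+\euP_0^{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{q}, all $\lambda$-towers with a given $b$ have the same ramification numbers.

Suppose first that $f\ge4$. Take $b=1$; the character $\chi$ exists by Lemma \ref{exist}(1). The $w\in U^1$ with $(w,\zeta)=1$ cover a subgroup of index at most $2$ in $U^1/U^2$. So \eqref{w} is solvable for at least $2^{f-1}-1>f$ residues $\bar\lambda\in\F^\times$. Two of these are not conjugate over $\F_2$. For $i=1$, Lemma \ref{comp} gives multiplication by $\bar\lambda$ on $\F$. The two $\F_2$-linear operators have different minimal polynomials, so the maximal ideals are not isomorphic.

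Now suppose that $e\ge512$. We choose an odd $b$ that is not exceptional in Lemma \ref{exist}(2). If $(\,\cdot\,,\zeta)$ is trivial on $U^{\lceil e/4\rceil}$, take $e/4\le b\le e/2$. Otherwise take $e/16\le b\le e/8$; then $(\,\cdot\,,\zeta)$ is nontrivial on $U^{2b}$. In either case \eqref{w} is solvable for every $\lambda$. Take $\lambda=1$ for the first tower and $\lambda=1+\pi$ for the second.

For every $i$, the number $r=m'-m$ satisfies $e\ge r\ge\lfloor b/16\rfloor\ge\lfloor e/256\rfloor\ge2$. In particular $R_1(M)/R_0(M)$ is an $\F_2$-vector space. The operator $E$ induced on it is the identity in the first tower. In the second, $E-1$ is nilpotent and $(E-1)^{r-1}\ne0$. This separates the ideals of the two towers.

Finally, a decomposition of $M$ into indecomposables $M'$ decomposes $R_1(M)/R_0(M)$ into the $E$-stable subspaces $R_1(M')/R_0(M')$. In the second tower, one of these has dimension at least $r$. Since $R_1(M')$ is a finitely generated $\Z_2$-submodule of $\Q_2M'$, that $M'$ has rank at least $r$.
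\end{proof}

Theorem \ref{A}(2) follows. If $s\le3$, use \cite{E06}. If $e=1$ and $s\ge2$, then $b_1\ge e$ and we are in Case I. If $e\ge2$ and $s\ge4$, Theorem \ref{B} with $f=4$ contradicts \eqref{main} for $k=\Q_2$.

\begin{rem}\label{desc}
The relation $R$ commutes with extension of scalars from $\Z_2$ to $W$. Suppose that $m'>m$ and that $M\cong W\otimes M'$ as $W[G]$-modules, for a $\Z_2[G]$-lattice $M'$. Then the $\F$-linear operator $E$ is defined over $\F_2$, and so its only eigenvalue $\bar\lambda$ is $1$. Thus there is no such $M'$ when $\bar\lambda\ne1$.
\end{rem}

\subsection{Realizable Modules}
\begin{proof}[Proof of Corollary \ref{C}]
There are only finitely many $\Z_2[G]$-lattices of each rank, up to isomorphism \cite{CR}. So $\mathcal S_G$ is finite exactly when its members have bounded rank. The completion of an ambiguous ideal is a sum of modules induced from ideals of the local extensions above $2$.

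Let $P$ be a Sylow $2$-subgroup. If $P$ is cyclic of order at most $8$, then $\mathcal S_P$ is finite \cite{E06}. Every $\Z_2[G]$-lattice is a summand of the module induced from its restriction to $P$. So $\mathcal S_G$ is finite.

Otherwise $P$ contains a subgroup $H$ isomorphic to $C_{16}$, $C_2\times C_2$ or the quaternion group $Q_8$. We claim that ideals in $2$-adic $H$-extensions $L/F$ have indecomposable summands of unbounded rank. For $C_{16}$ this is Theorem \ref{B}. For $C_2\times C_2$ it follows from \cite{E98}. Here we may take $L/F$ fully ramified, since otherwise the ideals are summands of modules induced from a group of order at most $2$ \cite{Mi}.

For $Q_8$, start from such a biquadratic $L/F$, and let $F'/F$ be unramified quadratic. The obstruction to embedding $L/F$ in a $Q_8$-extension is a Brauer class of order at most $2$, so it dies over $F'$. Hence $LF'/F'$ embeds in a $Q_8$-extension $L'/F'$. The ideal $\euP_{LF'}^i\cong\euP_L^i\oplus\euP_L^i$ is the part of an ideal of $L'$ fixed by the center. Fixed parts respect direct sums, so the claim follows.

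It remains to globalize a given $L/F$. Take a number field $K'$ with completion $F$. By Krasner's Lemma and weak approximation, some polynomial over $K'$ of degree $|G|$ defines the algebra $L^{[G:H]}$ over $F$ and has the full symmetric group as Galois group. (For the latter, prescribe its factorization at other primes.) In its splitting field, a decomposition group is $H$, acting freely on the roots. So it lies in a regular copy of $G$. Over the fixed field of this copy we have a $G$-extension with $L/F$ as a completion. Every ideal of $L$ is then a $\Z_2[H]$-summand of a completed ambiguous ideal. By Krull--Schmidt, the ranks in $\mathcal S_G$ are unbounded.
\end{proof}

\section{Extensions with $b_1+b_2<4e_0$}
Case I gives one direction of Theorem \ref{A}(3). For the other, fix $e$, $b=b_1$ and $b_2$ with $b+b_2<4e$. By Theorem \ref{font}, $b<e$, and $u_2=(b+b_2)/2$ is either $2b$ or an odd number between $2b$ and $2e$. All lower breaks are odd.

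\subsection{The Extensions}
Let $K_0$ have ramification index $e$ and large residue degree $f$. Using Lemma \ref{exist}(1), consider the towers defined by
\begin{equation}\label{chi}
\chi=\chi_b+2\chi_{u_2}+4\chi_{2e-1},
\end{equation}
where the second term is omitted if $u_2=2b$, and the third if $u_2\ge e$. They all have the same breaks, beginning with the given ones, and $u_3=2e-1$ if $u_2<e$.

Let $h\in\{2,3\}$ be least with $u_h>e$. Put $d=d_h$, so that $d_j=d$ for $j\ge h$. If $u_2\ge e$ then $d=4e-b_2$, and otherwise $d=4+2b+b_2$. In both cases $d$ is odd and
\[d>b .\]

Write $z\sim z'$ if $z/z'-1$ has positive valuation. Put $c_j=y_j^2y_1\cdots y_{j-1}$, which has the valuation of $\pi^{-u_j}$. For integral $z$, let $\tr(z)$ be the trace to $\F_2$ of its residue.

\begin{lem}\label{lead}
For $z\in\euP_0^{u_j}$ we have $\chi(1+z)\equiv2^{j-1}\tr(c_jz)\bmod2^j$. Consequently:
\begin{enumerate}
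\item $Y_{j+1}^2\sim Y_j$ for $j\ge h$;
\item if $u_2=2b$, then $c_2\sim c_1^2$;
\item if $u_2=e$, then the unit $\xi=4c_3$ satisfies $\xi^2+\xi\sim4c_2^2$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the norm computation of \cite[V \S\S3,6]{Se}. For $\tau\in W$, the norm of $1+\tau/y_j$ to $K_{j-1}$ is $1+(\tau+\tau^2)/(y_j-y_j^2)$. For $1\le l<j$, the number $b_l+2^l(u_j-u_l)$ is odd and exceeds $b_l$. If $z\in K_l$ has this valuation, the norm of $1+z$ to $K_{l-1}$ is $1+z'$ with $z'\sim\Tr_lz\sim z/y_l$. So the norms from $K_j$ cover all classes of $1+z$ in $U^{u_j}/U^{u_j+1}$ with $\tr(c_jz)=0$. These form a subgroup of index $2$, and $\chi\bmod2^j$ is a nontrivial character of $U^{u_j}/U^{u_j+1}$. The formula follows.

Now apply it to $\chi((1+z)^2)=2\chi(1+z)$. We get
\[\tr\bigl(c_{j+1}(2z+z^2)\bigr)=\tr(c_jz)\qquad(z\in\euP_0^{u_j}).\]
If $u_j>e$, this gives $2c_{j+1}\sim c_j$, which is (1). Parts (2) and (3) follow in the same way, using $\tr(z^2)=\tr(z)$.
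\end{proof}

\subsection{A Second Invariant}
Choose $\ell\ge1$ such that $g=(2^\ell-1)/d$ is an integer, and then $n$ with $2^{n-h-\ell}>d$. Consider the unit
\[\Xi=Y_h^{2^hb}\,c_1^{\,d}.\]

\begin{lem}\label{second}
The $\Z_2[G]$-module $\euP_n^{-d}$ determines the residue of $\Xi^g$ up to conjugacy over $\F_2$, independently of the choice of $\sigma$.
\end{lem}

\begin{proof}
Let $h\le j\le h+\ell$. Descend from $K_n$ to $K_j$, at each step either taking the fixed part or applying $t_l$. By \eqref{ideals}, this turns $\euP_n^{-d}$ into the ideals of $K_j$ with exponents $\lceil-\nu d/2^{n-j}\rceil$, for $1\le\nu\le2^{n-j}$. Since $d<2^{n-j}$, every exponent from $-d$ to $0$ occurs. So the module structure determines the groups
\[L_j^a=\euP_j^a/\euP_j^{a+1}\qquad(-d\le a<0),\]
together with the following isomorphisms.

First, for $j>h$, there is an isomorphism $L_j^a\to L_{j-1}^{a'}$, where $-d\le a'<0$ and $2a'\equiv a\bmod d$. For even $a$ it is inverse to the inclusion. For odd $a$ it is $t_j$, which acts on leading terms as multiplication by $Y_j^{-1}$. As $2^\ell\equiv1\bmod d$, the composite of $\ell$ such maps is an isomorphism
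\[\psi_a:L_{h+\ell}^a\to L_h^a .\]
By Lemma \ref{lead}(1), it multiplies leading terms by a power of $Y=Y_{h+\ell}$. It takes the valuation $v_{h+\ell}$ from $a$ to $2^\ell a$, so this power is $Y^{ag}$.

Second, since $d$ is odd and $b<d$, the operator $\sigma-1$ gives an isomorphism $L_j^{-d}\to L_j^{b-d}$. It multiplies leading terms by $\gamma_j=\sigma\pi_j/\pi_j-1$, where the $\pi_j$ are norm-compatible prime elements. Taking norms and using $b<b_{j+1}$ gives $\gamma_j\sim\gamma_{j+1}^2$ for all $j\ge1$. Also $\gamma_1\sim1/y_1$, because $(\sigma-1)y_1\sim1$. So $\gamma=\gamma_{h+\ell}$ satisfies $\gamma^{2^{h+\ell}}\sim c_1^{-1}$.

We thus have two isomorphisms $L_{h+\ell}^{-d}\to L_h^{b-d}$, namely $\psi_{b-d}\circ(\sigma-1)$ and $(\sigma-1)\circ\psi_{-d}$. They differ by multiplication by the residue of
\[\frac{Y^{(b-d)g}\,\gamma}{\gamma^{2^\ell}\,Y^{-dg}}=(Y^b\gamma^{-d})^g .\]
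The minimal polynomial of this residue over $\F_2$ is therefore an invariant of the module. Its $2^{h+\ell}$-th power is one of its conjugates, and is the residue of $\Xi^g$.
\end{proof}

\subsection{Proof of Theorem \ref{A}(3)}
We vary one term of \eqref{chi}. Write $\bar c_j\in\F^\times$ for the residue of $\pi^{u_j}c_j$. By Lemma \ref{lead}, $\bar c_j$ determines the restriction of $\chi\bmod2^j$ to $U^{u_j}$. So in each case below, Lemma \ref{exist}(1) provides at least $2^{f-1}-1$ values of the parameter.

\noindent{\em Case 1: $u_2<e$, or $u_2>e$ is odd.}
Here $u_h$ is odd and less than $2e$. Vary $\chi_{u_h}$. The field $K_{h-1}$ stays fixed, and the residue of $\Xi$ is a nonzero constant times $\bar c_h^{\,2^{h-1}b}$. The parameter is $\bar c_h$.

\noindent{\em Case 2: $u_2=2b>e$.}
Here $h=2$, $d=4e-3b$ and $y_2^4=c_2^2/c_1\sim c_1^3$. So $\Xi\sim2^{4b}c_1^{4e}$. Vary $\chi_b$. The parameter is $\bar c_1$.

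\noindent{\em Case 3: $u_2=e$.}
Here $h=3$, $d=2e+b$ and $Y_3^8=\xi^4/(c_1c_2^2)$. So $\Xi=\xi^{4b}c_1^{2e}c_2^{-2b}$. If $e=2b$, then $\Xi\sim\xi^{4b}$, and we vary $\chi_b$. Otherwise $e$ is odd,
\[\Xi\sim4^bc_1^{2e}\cdot\xi^{3b}/(\xi+1)^b,\]
and we vary $\chi_e$, keeping $c_1$ fixed. The parameter is the residue of $\xi$, which determines $\bar c_2$, and also $\bar c_1$ when $e=2b$.

In every case the residue of $\Xi^g$ is a nonconstant rational function of the parameter, of degree bounded independently of $f$. For large $f$ it therefore takes more than $f$ values, and two of them are not conjugate over $\F_2$. By Lemma \ref{second}, two extensions of $K_0$ with the same ramification numbers have ideals $\euP_n^{-d}$ that are not isomorphic over $\Z_2[G]$. This contradicts \eqref{main} for $k=\Q_2$. \qed

\end{document}
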